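\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\renewenvironment{proof}{\par\noindent{\em Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\tlp}{{\sc $T$-Level Planarity}\xspace}
\newcommand{\clp}{{\sc Clustered-Level Planarity}\xspace}

\title{An Elementary Proof of the Complexity Results for\\ Clustered-Level Planarity and $T$-Level Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Angelini, Da Lozzo, Di Battista, Frati, and Roselli showed that \tlp and \clp are NP-complete, but polynomial on proper instances. We give a short, self-contained proof. For both problems, a proper instance is decided in quadratic time by solving equations of the form $\sigma=\pm\sigma'$.
\end{abstract}

\section{Introduction and Overview}\label{se:intro}

To draw a proper level graph is to decide, for every two vertices on a level, which one goes to the left. These decisions are tied to each other in pairs, and they must also be transitive. We show by a short induction on the number of levels that transitivity can be ignored, even in the presence of consecutivity constraints or clusters.

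A \emph{level graph} $(V,E,\gamma)$ is a simple graph with a map $\gamma:V\to\{1,\dots,k\}$ that gives different values to adjacent vertices. Its \emph{levels} are the sets $V_i=\gamma^{-1}(i)$, and it is \emph{proper} if all edges join consecutive levels. We write $n=|V|$; input graphs have $k\le n$. A \emph{level planar drawing} is a planar drawing with $y$-monotone edges in which $V_i$ lies on the line $L_i:y=i$. J\"unger, Leipert, and Mutzel~\cite{jlm} test its existence in linear time.

In \tlp we are also given, for each $i$, a rooted tree $T_i$ with leaf set $V_i$. We seek a level planar drawing in which the leaves below each node of $T_i$ are consecutive among the vertices on $L_i$. The problem is due to Wotzlaw, Speckenmeyer, and Porschen~\cite{wsp}, who solved proper instances with levels of bounded size.

In \clp we are instead given one rooted tree $T$ with leaf set $V$. We identify each node with the set of leaves below it and call the internal nodes \emph{clusters}. We seek a \emph{cl-planar drawing}: a level planar drawing with, for each cluster $\mu$, a region $R_\mu$ bounded by a simple closed curve, such that (i) the vertices enclosed by $R_\mu$ are those of $\mu$; (ii) each edge crosses each boundary at most once; (iii) the boundaries are pairwise disjoint; and (iv) each $R_\mu\cap L_i$ is a segment or is empty. As usual, drawings are in general position: edges meet boundaries only in crossings, and these lie off the lines $L_i$. The problem is due to Forster and Bachmaier~\cite{fb}, who solved it for proper hierarchies with level-connected clusters. As in~\cite{addfr}, we suppress tree nodes with a single child, so the trees have $O(n)$ nodes in total.

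Angelini et al.~\cite{addfr} proved that both problems are NP-complete, and that on proper instances \tlp and \clp can be decided in $O(n^2)$ and $O(n^4)$ time, respectively. Their algorithms pass through simultaneous embedding with fixed edges and rest on the {\sc Simultaneous PQ-Ordering} algorithm of Bl\"asius and Rutter~\cite{br}. A later proof for \tlp~\cite{beyond} has a more direct reduction, but invokes the same algorithm.

We reprove all four statements, and the only result we import is the NP-completeness of {\sc Betweenness}. The new proof has the following features. (1)~It needs no simultaneous embeddings, PQ-tree algorithms, or Hanani--Tutte theorems; each test is a single graph search. (2)~It gives $O(n^2)$ time for both problems. (3)~All the regions it constructs are convex, so it also covers the convex formulation of \clp (see~\cite{mclp}). (4)~It avoids the reduction to level-connected instances in~\cite{addfr}, which can fail for nested clusters (Remark~\ref{re:nested}).

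Dropping transitivity is an idea of Randerath et al.~\cite{rand}, who used it for level planarity without further constraints. Their proof has a gap~\cite{fprs}; Br\"uckner, Rutter, and Stumpf~\cite{brs} derived their statement from the Hanani--Tutte theorem of Fulek et al.~\cite{fpss}. Our main step, Lemma~\ref{le:main}, is a stronger statement with a direct proof. It uses Gallai's modular decomposition~\cite{gallai}, of which we prove the little that we need. Its induction turns edges into vertices, in the spirit of the \emph{derivative} of Minc~\cite{minc}, M.~Skopenkov~\cite{skop}, and Fulek and Kyn\v{c}l~\cite{fk}. Orders on the edges between two levels also appear in~\cite{beyond}, and the way we synchronize two such orders is related to the expansion step of~\cite{br}.

Section~\ref{se:hard} treats general instances, Section~\ref{se:poly} treats proper ones, and Section~\ref{se:open} lists some questions.

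\section{NP-Hardness}\label{se:hard}

The input of {\sc Betweenness} is a finite set $S$ and $m$ triples $\langle a,b,c\rangle$ of distinct elements. The question is whether some linear order of $S$ puts $b$ between $a$ and $c$ for every triple. This problem is NP-complete~\cite{opat}. The reduction below is that of~\cite{addfr}, trimmed so that one argument serves both problems.

\begin{theorem}\label{th:hard}
\tlp and \clp are NP-complete.
\end{theorem}

\begin{proof}
A triple $\langle a,b,c\rangle$ is satisfied exactly when $c$ is not between $a$ and $b$, and $a$ is not between $b$ and $c$. So, with $k=2m+2$, an instance is a list of conditions ``$c_j$ is not between $a_j$ and $b_j$'', for $1<j<k$. Represent each element of $S$ by its own monotone path, with a vertex on level $1$, on level $k$, and on every level $j$ whose condition mentions the element. Call the three vertices of such a level $a_j,b_j,c_j$ as well. For \tlp, let $T_1$ and $T_k$ be stars, and let $\{a_j,b_j\}$ be the only internal non-root node of $T_j$. For \clp, take the chain of clusters
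\[
\mu_j=V_1\cup\dots\cup V_{j-1}\cup\{a_j,b_j\}\quad(1<j<k),\qquad \mu_k=V.
\]

In a solution of either instance, the paths are disjoint and run from $L_1$ to $L_k$. Hence they meet all lines $L_j$ in the same order, and this order satisfies every condition.

Conversely, given an order that satisfies the conditions, draw the paths as vertical segments in this order. This solves the instance of \tlp. For $1<j<k$, the convex hull of $\mu_j$ lies in the half-plane $y\le j$ and avoids $c_j$. It therefore avoids all vertices outside $\mu_j$ and all edges with no end in $\mu_j$. For small $\varepsilon>0$, so does its closed $j\varepsilon$-neighborhood, which we take as $R_{\mu_j}$ (also for $j=k$). These regions are strictly nested and convex, and a straight edge with an end inside a convex region crosses its boundary at most once. So the drawing is cl-planar.

For membership in NP, subdivide each edge at every level that it passes. For \tlp, guess the orders of the resulting levels and check them. For \clp, guess a parent in $T$ for each new vertex, check that membership in each cluster changes at most once along each original edge, and test the resulting proper instance by Theorem~\ref{th:cl}. A drawing of that instance yields one of the original instance. Conversely, a drawing of the original instance provides a successful guess: give each new vertex to the smallest cluster whose region contains it.
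\end{proof}

\section{Polynomial-Time Algorithms}\label{se:poly}

From now on all level graphs are proper. Inputs with more than $3n$ edges are not planar and are rejected at once. Let $E_i$ be the set of edges between $V_i$ and $V_{i+1}$, with $E_0=E_k=\emptyset$.

We use two simple facts. First, a system of equations $\sigma=\pm\sigma'$ with unknowns in $\{+1,-1\}$ can be solved in linear time: in each connected component, fix one unknown, propagate, and check. Second, two finite linear orders that agree on their common elements can be \emph{merged} into one order that extends both: list the common elements, and fill each gap with the elements that the two orders put there.

\subsection{\tlp}\label{sse:tl}

A \emph{tournament} on a set $U$ has exactly one of the arcs $u\to v$ and $v\to u$ for all distinct $u,v\in U$. A linear order is a transitive tournament. For disjoint sets, $X\to Y$ and $X<Y$ mean that the relation holds for all pairs in $X\times Y$.

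A set $M\subseteq U$ is a \emph{module} if each $z\in U\setminus M$ satisfies $z\to M$ or $M\to z$. It is immediate that a module of a module is a module, that the union of two intersecting modules is a module, and that $M\cap X$ is a module of the subtournament on $X$ for every module $M$ and every $X\subseteq U$. We call a linear order $<$ on $U$ \emph{faithful} to the tournament if, for every module $M$,
\begin{itemize}
\item[(a)] $M$ is an interval of $<$, and
\item[(b)] $P<Q$ for every partition of $M$ into two sets with $P\to Q$.
\end{itemize}

Faithful orders come from a \emph{decomposition tree}, whose root is $U$ and whose leaves are the singletons. Let $|U|\ge2$. If $U$ has a partition into nonempty sets $X\to Y$, choose one, make $X$ and $Y$ the children of $U$, and call $U$ \emph{fixed}. Otherwise call $U$ \emph{free}, and let its children be the maximal modules different from $U$.

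The children of a free root cover $U$, as singletons are modules. They are also disjoint. Indeed, if two of them, $X$ and $Y$, intersected, then $X\cup Y=U$ by maximality. Pick $y\in Y\setminus X$, say with $X\to y$; the case $y\to X$ is symmetric. Since $Y$ is a module, we get $U\setminus Y\to Y$, so $U$ would be fixed.

In both cases the children are modules that partition $U$, and we decompose them recursively. Every node of the resulting tree is a module of $U$.

\begin{lemma}\label{le:tree}
In a decomposition tree, order the children of each free node arbitrarily, and put $X$ before $Y$ at each fixed node with children $X\to Y$. The resulting order of the leaves is faithful.
\end{lemma}

\begin{proof}
The children of the root $U$ are intervals and, by induction, are ordered faithfully. This settles all modules contained in a child. If $U$ is free, the only other module is $U$, for which (a) and (b) hold trivially.

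Let $U$ be fixed, with children $X\to Y$, and let $M$ be a module that meets both. Each $z\in X\setminus M$ has $z\to M\cap Y$, and hence $z\to M$. By (b) applied to $X$, the set $M\cap X$ is a final segment of $X$. Symmetrically, $M\cap Y$ is an initial segment of $Y$, which proves (a). For (b), let $p\in P$ and $q\in Q$. If they lie in the same child, apply (b) to the intersection of $M$ with that child. Otherwise $p\to q$ forces $p\in X$ and $q\in Y$, so $p<q$.
\end{proof}

Suppose that each level carries a tournament. We call these tournaments \emph{consistent} if
\[
u\to v\iff u'\to v'
\]
for all disjoint edges $uu',vv'\in E_i$ with $u,v\in V_i$. Consistent \emph{linear orders} are precisely the left-to-right orders of level planar drawings, and any placement of the vertices in such orders gives a planar straight-line drawing.

\begin{lemma}\label{le:main}
If the levels of a proper level graph carry consistent tournaments, then they have consistent linear orders, each faithful to the tournament of its level.
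\end{lemma}

\begin{proof}
We use induction on the number $k$ of levels, allowing empty levels. For $k=1$ apply Lemma~\ref{le:tree}. Let $k\ge2$, and fix a decomposition tree $D_i$ for each nonempty $V_i$. For $X\subseteq V_i$ and $s\in\{i-1,i\}$, let $E_s(X)$ be the set of edges of $E_s$ with an end in $X$. We build a proper level graph $G'$ whose $k-1$ levels are the sets $E_1,\dots,E_{k-1}$.

\smallskip\noindent\emph{The tournaments of $G'$.}
Two distinct edges of $E_s$ have distinct ends on at least one of their two levels. Orient the pair as those ends are oriented. If both levels qualify, they give the same result by consistency. Thus, for subsets of $V_i$,
\begin{equation}\label{eq:lift}
X\to Y \text{ implies } E_s(X)\to E_s(Y),\quad\text{and so $E_s(M)$ is a module whenever $M$ is.}
\end{equation}

\noindent\emph{The edges of $G'$.}
Call a node $M$ of $D_i$ \emph{two-sided} if both $E_{i-1}(M)$ and $E_i(M)$ are nonempty. For each inclusion-minimal two-sided node $M$, choose $e_M\in E_{i-1}(M)$ and $f_M\in E_i(M)$, and join them by an edge of $G'$. Two distinct minimal two-sided nodes $M,M'$ of $D_i$ are disjoint modules, so we may assume $M\to M'$. Then $e_M\to e_{M'}$ and $f_M\to f_{M'}$ by~\eqref{eq:lift}. Hence the tournaments of $G'$ are consistent. By induction, the sets $E_s$ have faithful linear orders that are consistent in $G'$.

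\smallskip\noindent\emph{Ordering $V_i$.}
Consider an internal node $N$ of $D_i$ and $s\in\{i-1,i\}$. By~\eqref{eq:lift} and (a), the sets $E_s(X)$, for the children $X$ of $N$, are disjoint intervals of $E_s$. So $E_s$ induces a linear order on the children with $E_s(X)\neq\emptyset$. We order all the children of $N$ so as to extend both induced orders.
\begin{itemize}
\item If $N$ is fixed, with children $X\to Y$, put $X$ first. This extends both orders, because~\eqref{eq:lift} and (b), applied to the module $E_s(N)$, give $E_s(X)<E_s(Y)$.
\item If $N$ is free, merge the two orders. To see that this is possible, let $X$ and $Y$ be children that occur in both. They are two-sided, so they contain minimal two-sided nodes $M$ and $M'$, respectively. Consistency in $G'$ gives $e_M<e_{M'}\iff f_M<f_{M'}$, so the two orders agree on $X$ and $Y$.
\end{itemize}
By Lemma~\ref{le:tree}, the resulting order of $V_i$ is faithful. If $e,f\in E_s$ have distinct ends $u,v\in V_i$, then the choice made at the lowest common ancestor of $u$ and $v$ ensures that $u<v\iff e<f$. For disjoint edges $e=uu'$ and $f=vv'$ of $E_i$, we conclude that $u<v\iff e<f\iff u'<v'$.
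\end{proof}

\begin{theorem}\label{th:tl}
Proper instances of \tlp can be decided in $O(n^2)$ time.
\end{theorem}

\begin{proof}
An instance is positive if and only if there are consistent tournaments in which the leaves below each node of each $T_i$ form a module. Indeed, the orders of a drawing are such tournaments, and the converse follows from Lemma~\ref{le:main} and (a).

Let $\sigma(u,v)=+1$ encode $u\to v$, and choose a leaf $r(w)$ below each node $w$ of $T_i$, with $r(w)=w$ for leaves. The requirements then read
\begin{align*}
\sigma(u,v)&=-\sigma(v,u) &&\text{for distinct } u,v\in V_i,\\
\sigma(u,v)&=\sigma(u',v') &&\text{for disjoint } uu',vv'\in E_i \text{ with } u,v\in V_i,\\
\sigma(r(w),z)&=\sigma(r(w'),z) &&\text{for $w'$ the parent of $w$ in $T_i$, and $z\in V_i$ not below $w'$.}
\end{align*}
These $O(n^2)$ equations can be listed and solved in $O(n^2)$ time.
\end{proof}

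\subsection{\clp}\label{sse:cl}

A cluster that extends over two consecutive levels behaves like a thick edge between them, and we write the equations accordingly.

A node $\alpha$ of $T$, possibly a leaf, is \emph{present} on level $i$ if $\min\gamma(\alpha)\le i\le\max\gamma(\alpha)$. An \emph{$i$-link} is a pair of nodes $p=(p^-,p^+)$ of one of two kinds: an edge $(u,u')$ with $u\in V_i$ and $u'\in V_{i+1}$, or a pair $(\mu,\mu)$ with $\mu$ a cluster present on levels $i$ and $i+1$. Two $i$-links $p,q$ are \emph{independent} if $p^-\cap q^-=p^+\cap q^+=\emptyset$.

The system $\Sigma$ has an unknown $\sigma(\alpha,\beta)\in\{+1,-1\}$ for each ordered pair of disjoint nodes that are present on a common level. Its equations are
\begin{align}
\sigma(\alpha,\beta)&=-\sigma(\beta,\alpha),\label{eq:anti}\\
\sigma(p^-,q^-)&=\sigma(p^+,q^+) &&\text{for independent $i$-links $p,q$,}\label{eq:link}\\
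\sigma(\alpha,\beta)&=\sigma(\alpha',\beta) &&\text{if the parent $\alpha'$ of $\alpha$ is disjoint from $\beta$.}\label{eq:parent}
\end{align}
By climbing $T$, equations~\eqref{eq:anti} and~\eqref{eq:parent} give, for every unknown $\sigma(\alpha,\beta)$,
\begin{equation}\label{eq:climb}
\sigma(\alpha,\beta)=\sigma(\alpha',\beta')\quad\text{for all disjoint nodes $\alpha'\supseteq\alpha$ and $\beta'\supseteq\beta$.}
\end{equation}

\begin{lemma}\label{le:nec}
If a proper instance has a cl-planar drawing, then $\Sigma$ has a solution.
\end{lemma}

\begin{proof}
For a leaf $v$, let $R_v$ be the point that represents it. Disjoint nodes $\alpha,\beta$ present on level $i$ meet $L_i$ in disjoint nonempty segments (possibly points). Set $\sigma(\alpha,\beta)=+1$ if that of $\alpha$ is on the left, and $-1$ otherwise.

Two independent $i$-links are drawn as disjoint sets, because an edge with no end in $\mu$ avoids $R_\mu$. Each of the two sets contains an arc that runs from $L_i$ to $L_{i+1}$ within the strip between these lines. Disjoint arcs of this kind have the same order on both lines. For two clusters, this shows that $\sigma$ does not depend on the choice of $i$; in general, it gives~\eqref{eq:link}. Equation~\eqref{eq:anti} is clear, and~\eqref{eq:parent} follows from $R_\alpha\subseteq R_{\alpha'}$.
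\end{proof}

\begin{lemma}\label{le:suf}
If $\Sigma$ has a solution, then the instance has a cl-planar drawing with straight edges and rectangular regions.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of inclusion-minimal nodes present on level $i$; it includes $V_i$. For a node $\alpha$ present on level $i$, let $A_i(\alpha)$ be the nonempty set of members of $A_i$ contained in $\alpha$. Let $B_i$ be the set of $i$-links that are minimal under coordinatewise inclusion. We apply Lemma~\ref{le:main} to a graph $H$ with levels $A_1,B_1,A_2,\dots,B_{k-1},A_k$.

\smallskip\noindent\emph{The tournaments of $H$.}
The members of $A_i$ are pairwise disjoint; put $a\to b$ if $\sigma(a,b)=+1$. A member outside $A_i(\alpha)$ is disjoint from $\alpha$, so $A_i(\alpha)$ is a module by~\eqref{eq:climb}.

Two $i$-links that intersect in both coordinates are equal edges, an edge inside a cluster, or nested clusters, so they are comparable. Hence, for distinct $p,q\in B_i$, at least one of $\sigma(p^-,q^-)$ and $\sigma(p^+,q^+)$ is defined. If both are, they agree by~\eqref{eq:link}. Put $p\to q$ if the value is $+1$.

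\smallskip\noindent\emph{The edges of $H$.}
Call $p\in B_i$ \emph{anchored} if no $q\in B_i$ has $q^-\subsetneq p^-$. Join each anchored $p$ to one arbitrary member $a(p)$ of $A_i(p^-)$. Let $p,q$ be anchored with $a(p)\ne a(q)$. Then $p^-\ne q^-$, since distinct links with the same first coordinate are edges from one vertex. As both links are anchored, $p^-$ and $q^-$ are disjoint, and~\eqref{eq:climb} gives $a(p)\to a(q)\iff p\to q$. Join $B_i$ to $A_{i+1}$ in the same way, using second coordinates. The tournaments of $H$ are then consistent, and Lemma~\ref{le:main} provides consistent faithful orders. In particular, each $A_i(\alpha)$ is an interval.

\smallskip\noindent\emph{Independent links do not swap.}
We claim that, for independent $i$-links $p$ and $q$,
\begin{equation}\label{eq:noswap}
A_i(p^-)<A_i(q^-)\iff A_{i+1}(p^+)<A_{i+1}(q^+).
\end{equation}
Replacing $p$ and $q$ by minimal links contained in them only shrinks the four intervals, so assume $p,q\in B_i$. The set
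\[
Z_p=\{p\}\cup\{t\in B_i: t^-\subsetneq p^-\}
\]
contains an anchored link $p_0$, and it is a module. Indeed, if $p$ is an edge, then $Z_p=\{p\}$. If $p=(\mu,\mu)$ and $t\in B_i\setminus Z_p$, then the minimality of $t$ excludes $t^-\supseteq\mu$; so $t^-$ is disjoint from $\mu$, and~\eqref{eq:climb} gives $t\to Z_p$ or $Z_p\to t$. Define $Z_q$ and $q_0$ likewise. Since $Z_p$ and $Z_q$ are disjoint intervals,
\[
p<q\iff p_0<q_0\iff a(p_0)<a(q_0)\iff A_i(p^-)<A_i(q^-).
\]
Symmetrically, $p<q\iff A_{i+1}(p^+)<A_{i+1}(q^+)$. This proves~\eqref{eq:noswap}.

\smallskip\noindent\emph{The drawing.}
For each $i$, list $A_i$ in its order. For each cluster $\mu$ present on level $i$, enclose $A_i(\mu)$ between two brackets $\ell_\mu$ and $r_\mu$, nesting the brackets as in $T$. Then keep only the vertices and the brackets. A symbol of list $i+1$ that occurs in an earlier list is a bracket that occurs in list $i$. These two lists agree on their common brackets: by construction for nested clusters, and by~\eqref{eq:noswap} for disjoint ones. So the lists can be merged, one after another, into a single order. Use the positions in this order as $x$-coordinates, draw the edges straight, and, for a small $\varepsilon>0$, set
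\[
R_\mu=[\ell_\mu,r_\mu]\times\bigl[\min\gamma(\mu)-\varepsilon|\mu|,\ \max\gamma(\mu)+\varepsilon|\mu|\bigr].
\]

By~\eqref{eq:noswap}, no edges cross. Conditions (i) and (iv) hold by construction. Nested clusters get strictly nested rectangles. Disjoint clusters get disjoint $x$-ranges if they are present on a common level, and disjoint $y$-ranges otherwise. This gives (iii). For an edge with an end in $\mu$, condition (ii) follows from convexity. Finally, an edge with no end in $\mu$ avoids $R_\mu$. If $\mu$ is present on both its levels, this is because its ends lie on the same side of $R_\mu$, by~\eqref{eq:noswap}. Otherwise the edge avoids $R_\mu$ for $\varepsilon=0$, and hence for all small $\varepsilon$.
\end{proof}

\begin{theorem}\label{th:cl}
Proper instances of \clp can be decided in $O(n^2)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:nec} and~\ref{le:suf}, it suffices to solve $\Sigma$. Equation~\eqref{eq:link} is a tautology when both links are clusters, and we omit these cases. Every other equation is indexed by two nodes, two edges, or an edge and a node, so there are $O(n^2)$ of them. One traversal of $T$ computes the range of levels and the preorder interval of every node, after which presence and disjointness are tested in constant time. Hence $\Sigma$ can be listed and solved in $O(n^2)$ time.
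\end{proof}

\begin{remark}\label{re:nested}
The following example explains why we do not reduce to Theorem~\ref{th:tl} through Lemma~2 of~\cite{addfr}; we refer only to the preprint of June 2014. Take levels $\{u_1,u_2\}$, $\{v_1,w,v_2\}$, $\{a,b\}$, the path $u_1v_1awbv_2u_2$, and clusters $\nu=\{u_1,u_2\}$ and $\mu=\{u_1,u_2,w\}$. The listed orders give a cl-planar drawing. The transformation in that lemma subdivides each edge $u_jv_j$ twice and puts the first new vertex $d_j$ into $\nu$. It then connects $\mu$ across the two strips from the level of $d_1,d_2$ to that of $w$, by new edges whose ends are children of $\mu$. Since $w$ must lie between $v_1$ and $v_2$, these edges must lie between the two subdivided edges. So a vertex outside $\nu$ separates $d_1$ from $d_2$, and the new instance is not cl-planar.
\end{remark}

\section{Open Problems}\label{se:open}

Two questions arise from the proof.
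\begin{enumerate}
\item Our tests write down quadratically many equations, whereas level planarity has a linear-time test~\cite{jlm}. Can proper instances of the two problems be decided in subquadratic time?
\item The induction in Lemma~\ref{le:main} ends because $k$ levels bound only $k-1$ strips. This fails when the levels are arranged cyclically. Is there an equally elementary proof that cyclic and torus level planarity~\cite{beyond} are polynomial?
\end{enumerate}

\end{document}
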